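# Upper Limits on the Compact-Binary Gravitational-Wave Background from the Present-Day Merger Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** I derive an upper limit on the $f^{2/3}$ gravitational-wave background (GWB) from compact binaries that uses only their present-day merger rates and masses. It holds for any mixture of three kinds of population: binaries with an arbitrary formation history, whose delays exceed 50 Myr and have a distribution no steeper than $t_d^{-1}$; binaries that follow star formation, with an arbitrary delay distribution; and primordial binaries merging at a rate $\propto t^{-34/37}$. For all of them $\Omega_{\rm GW}(25\,{\rm Hz})\le6.5\times10^{-13}\,R_0\langle\mathcal M^{5/3}\rangle$, with the local rate $R_0$ in ${\rm Gpc^{-3}\,yr^{-1}}$ and the chirp mass $\mathcal M$ in solar masses. The coefficient is optimal to within 1%. With the GWTC-6.0 rates at the upper ends of their 90% intervals and fixed mass distributions, I find $\Omega_{\rm GW}(25\,{\rm Hz})\le1.6\times10^{-9}$. This is below the cross-correlation limit of $3.4\times10^{-9}$ from the third observing run and the current limit of $2.0\times10^{-9}$, and it needs no prior on the amplitude of the GWB. Unlike those limits, it is conditional on the source population. The limits for spectral indices 0 and 3 are not improved.

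## I. INTRODUCTION

Most compact binary coalescences (CBCs) are too distant to be detected individually, and their combined radiation forms a background. Where the inspiral dominates, its spectrum is $\Omega_{\rm GW}(f)=\Omega_{\rm ref}(f/25\,{\rm Hz})^{2/3}$. The amplitude depends on the entire merger history, of which the catalogs cover only the recent part.

The LIGO, Virgo and KAGRA Collaborations have bounded $\Omega_{\rm ref}$ by cross correlation. Data through the third observing run (O3) gave $3.4\times10^{-9}$ at 95% credibility with a log-uniform prior, and $1.2\times10^{-8}$ with a uniform prior [1]. The first part of the fourth run lowered the log-uniform limit to $2.0\times10^{-9}$ [2]. The latest analysis, with data through April 2025 and revised frequency cuts, also finds $2.0\times10^{-9}$ [3].

Other work approaches the amplitude through the sources. Phinney [4] expressed it as an integral over past mergers. Zhu *et al.* [5] factored it into the local rate, a chirp-mass moment and a history integral, which they evaluated for several star formation models. Later studies varied the delay distribution [6] or fitted parametrized histories to the catalog and the GWB jointly [7, 8]. Each of these results refers to a chosen family of histories. There are also ceilings based on reionization [9] and on cosmic mass budgets [10].

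In this work I maximize the history integral over infinite-dimensional classes of populations. The physical idea is that long delays make today's mergers a sample of the binaries formed at all earlier times. Fishbach and van Son [11] used this idea to reconstruct formation histories for given delay distributions. What is new here, to my knowledge, is a sharp inequality that requires control of only one ingredient, either the formation history or the delays. The other is left free.

Section II states and derives the inequality, and Section III collects the observational inputs. Section IV gives the upper limit. Section V discusses which populations it covers, and Section VI concludes. No strain data are analyzed.

## II. METHODS

I use the cosmology of Ref. [1], with $H_0=67.9\ {\rm km\,s^{-1}\,Mpc^{-1}}$ and $\Omega_m=1-\Omega_\Lambda=0.3065$. A circular inspiral radiates $dE/df_s=(\pi G)^{2/3}\mathcal M^{5/3}f_s^{-1/3}/3$ at leading order, where $f_s=f(1+z)$. Summing over mergers [1, 4] and using $|dt|=dz/[(1+z)H(z)]$ gives

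$$
\Omega_{\rm GW}(f)=\frac{(\pi Gf)^{2/3}M_\odot^{5/3}}{3\rho_c}\,W,\qquad W=\int_0^{t_0}w(t)\,Q(t)\,dt. \tag{1}
$$

Here $\rho_c=3H_0^2c^2/(8\pi G)$, the age of the Universe is $t_0=13.80$ Gyr, and $w=(1+z)^{-1/3}$. The function $Q(t)$ is the comoving merger rate density with each merger weighted by $(\mathcal M/M_\odot)^{5/3}$. Its present value is $Q_0=R_0\mu$, where $\mu=\langle(\mathcal M/M_\odot)^{5/3}\rangle$.

At 25 Hz, $(\pi GM_\odot f/c^3)^{2/3}=5.309\times10^{-3}$. With $\rho_c/c^2=1.2796\times10^{20}\,M_\odot\,{\rm Gpc^{-3}}$,

$$
\Omega_{\rm ref}=1.383\times10^{-14}\,\frac{W}{{\rm Gyr\ Gpc^{-3}\,yr^{-1}}}. \tag{2}
$$

Throughout, $\Omega_{\rm ref}$ is the amplitude of this power law, the model used in the index-2/3 searches. Post-Newtonian and merger corrections to the spectrum are not included.

The weight is

$$
w(t)=\left[\frac{\sinh(t/t_\Lambda)}{\sinh(t_0/t_\Lambda)}\right]^{\nu},\qquad \nu=\frac29,\qquad t_\Lambda=\frac{2}{3H_0\sqrt{\Omega_\Lambda}}=11.528\ {\rm Gyr}. \tag{3}
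$$

It is increasing, and $w(t)\le(t/t_0)^\nu$ on $[0,t_0]$ because $\sinh$ is convex. It is also concave there, because $w''$ has the sign of $\tanh^2(t/t_\Lambda)-7/9$ and $\tanh^2(t_0/t_\Lambda)=\Omega_\Lambda<7/9$.

### A. Population models

Let $b(t_f,t_d)\,dt_f\,dt_d$ be the comoving density of binaries that form at time $t_f$ and merge after a delay $t_d$, with the same chirp-mass weighting. Then

$$
W=\iint_{t_f+t_d\le t_0}w(t_f+t_d)\,b(t_f,t_d)\,dt_f\,dt_d,\qquad Q_0=\int_0^{t_0}b(t_f,t_0-t_f)\,dt_f. \tag{4}
$$

The GWB is an integral of $b$ over a triangle, and the catalog measures the integral along one edge. I consider three conditions that relate the two.

- **Long-tailed delays (D).** There are no mergers with $t_d<t_{\min}=50$ Myr, and at each $t_f$ the product $t_d\,b(t_f,t_d)$ is nondecreasing in $t_d$ within the triangle. The dependence on $t_f$ is arbitrary.
- **Star-formation tracing (S).** At each $t_d$, the yield $b(t_f,t_d)/\psi(t_f)$ is constant or nondecreasing in $t_f$. The dependence on $t_d$ is arbitrary, with no minimum delay. Here $\psi$ is the Madau–Dickinson star formation rate [12],
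$$
\psi\propto\frac{(1+z)^{2.7}}{1+[(1+z)/2.9]^{5.6}}. \tag{5}
$$
- **Primordial (P).** The product $t^{34/37}Q(t)$ is nondecreasing. This includes the standard rate for primordial black hole binaries formed in the early Universe [13].

The main result is that every sum of components, each obeying at least one of these conditions, satisfies

$$
\boxed{\,W\le(46.9\ {\rm Gyr})\,Q_0,\qquad\text{and hence}\qquad\Omega_{\rm ref}\le6.5\times10^{-13}\,\frac{Q_0}{{\rm Gpc^{-3}\,yr^{-1}}}.\,} \tag{6}
$$

The constant cannot be lowered to 46.6 Gyr.

Both $W$ and $Q_0$ are additive, so it suffices to prove Eq. (6) for each condition separately. The components may have different masses, so the mass distribution of the total population can evolve.

### B. Arbitrary formation history

Condition D implies $b(t_f,t_d)\le(t_0-t_f)\,b(t_f,t_0-t_f)/t_d$. Inserting this in Eq. (4) gives

$$
W\le\int_0^{t_0-t_{\min}}k(t_f)\,b(t_f,t_0-t_f)\,dt_f\le Q_0\sup k, \tag{7}
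$$

where

$$
k(t_f)=(t_0-t_f)J(t_f),\qquad J(t_f)=\int_{t_{\min}}^{t_0-t_f}w(t_f+t_d)\,\frac{dt_d}{t_d}. \tag{8}
$$

Since $w(t_0)=1$,

$$
J'(t_f)=\int_{t_{\min}}^{t_0-t_f}w'(t_f+t_d)\,\frac{dt_d}{t_d}-\frac1{t_0-t_f}. \tag{9}
$$

As $t_f$ grows, the positive integrand decreases, the range shrinks, and the last term becomes more negative. Thus $J$ is concave, and so is $\ln k$. Three values of $k$ that bracket the maximum therefore bound it everywhere.

To evaluate them, set $y=t/t_0$ and expand Eq. (3):

$$
w=0.95052\,y^\nu\left(1+0.05308\,y^2-0.00113\,y^4+\dots\right). \tag{10}
$$

The omitted terms in the parentheses total less than $1.3\times10^{-4}y^6$ and change $J$ by less than $10^{-4}$ at the points used below. With $u=t_f/t_0$ and $\epsilon=t_{\min}/t_0$,

$$
J=0.95052\,(I_0+0.05308\,I_2-0.00113\,I_4),\qquad I_j=\int_\epsilon^{1-u}(u+x)^{\nu+j}\frac{dx}{x}. \tag{11}
$$

These integrals obey $I_{j+1}=uI_j+[1-(u+\epsilon)^{\nu+j+1}]/(\nu+j+1)$.

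For $I_0$, separate the term $u^\nu/x$ and write the rest as an integral over $[0,1-u]$ minus one over $[0,\epsilon]$. In the first, substitute $x=u(e^\ell-1)$ and expand $(1-e^{-\ell})^{-1}$. In the second, use the binomial series. For $u>\epsilon$ this gives

$$
I_0=\frac{1-u^\nu}{\nu}+u^\nu\left[\ln\frac u\epsilon+c_\nu-\sum_{n\ge1}\binom{\nu}{n}\frac{(\epsilon/u)^n}{n}\right]-\sum_{n\ge1}\frac{u^n}{n-\nu}, \tag{12}
$$

where $c_\nu=\sum_{n\ge1}[(n-\nu)^{-1}-n^{-1}]=0.44002$. Table I lists the results.

**TABLE I.** The kernel $k$ near its maximum, for $t_{\min}=50$ Myr.

| $t_f$ [Gyr] | $I_0$ | $I_2$ | $I_4$ | $J$ | $k$ [Gyr] |
|---|---|---|---|---|---|
| 0.8 | 3.7325 | 0.5075 | 0.257 | 3.5732 | 46.45 |
| 1.2 | 3.8658 | 0.5444 | 0.268 | 3.7017 | 46.64 |
| 1.6 | 3.9703 | 0.5871 | 0.281 | 3.8032 | 46.40 |

The middle value is the largest, so the maximum lies between 0.8 and 1.6 Gyr. A concave function lies below the extensions of its chords. Applying this to $\ln k$ on each half of that interval, and allowing for rounding,

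$$
\sup k\le\frac{46.645^2}{46.395}\ {\rm Gyr}<46.9\ {\rm Gyr}. \tag{13}
$$

This proves Eq. (6) under D. A burst of formation at $t_f=1.2$ Gyr ($z=4.9$) with delays distributed as $t_d^{-1}$ has $W/Q_0=46.64$ Gyr, which proves the claim of sharpness.

A minimum delay below 50 Myr adds the range $t_{\min}<t_d<50$ Myr to Eq. (8). Keep $\epsilon=50\,{\rm Myr}/t_0$. On the added range,

$$
(t_0-t_f)\,w\le t_0(1-u)(u+\epsilon)^\nu\le t_0\,\nu^\nu\left(\frac{1+\epsilon}{1+\nu}\right)^{1+\nu}<7.8\ {\rm Gyr}. \tag{14}
$$

The constant in Eq. (6) then becomes

$$
K(t_{\min})=\left[46.9+7.8\ln\frac{50\ {\rm Myr}}{t_{\min}}\right]{\rm Gyr}, \tag{15}
$$

which is at most 54.1 Gyr for 20 Myr and 59.5 Gyr for 10 Myr.

### C. Arbitrary delay distribution

Condition S implies $b(t_f,t_d)\le\psi(t_f)\,b(t_0-t_d,t_d)/\psi(t_0-t_d)$. Integrating Eq. (4) over $t_f$ first gives $W\le Q_0\sup k_S$, with

$$
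k_S(t_d)=\frac1{\psi(t_0-t_d)}\int_0^{t_0-t_d}\psi(t_f)\,w(t_f+t_d)\,dt_f. \tag{16}
$$

Two moments of the star formation history are needed:

$$
T_\psi=\frac1{\psi(t_0)}\int_0^{t_0}\psi\,dt=54.0\ {\rm Gyr},\qquad \bar t=\frac{\int t\,\psi\,dt}{\int\psi\,dt}=5.55\ {\rm Gyr}. \tag{17}
$$

To check them, let $g(z)$ be the right side of Eq. (5) multiplied by $H_0/[(1+z)H(z)]$. Simpson's rule on Table II gives $\int g\,dz=3.61$ and $\int gt\,dz=20.6$ Gyr. The tail at $z>4$, where $g$ falls approximately as $(1+z)^{-5.4}$, adds 0.13 and 0.15 Gyr. Finally, $T_\psi=\int g\,dz/[H_0\,g(0)]$ with $1/H_0=14.40$ Gyr. I use only the looser bounds $T_\psi<54.5$ Gyr and $\bar t<5.6$ Gyr.

**TABLE II.** Integrands for Eq. (17).

| $z$ | 0 | 0.5 | 1 | 1.5 | 2 | 2.5 | 3 | 3.5 | 4 |
|---|---|---|---|---|---|---|---|---|---|
| $g$ | 0.997 | 1.479 | 1.629 | 1.413 | 0.978 | 0.585 | 0.332 | 0.190 | 0.112 |
| $t$ [Gyr] | 13.80 | 8.61 | 5.87 | 4.29 | 3.29 | 2.63 | 2.16 | 1.81 | 1.55 |

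The function $\psi$ has a single maximum, at $z=1.86$. There are three cases.

1. **$t_d\le1$ Gyr.** Here $\psi(t_0-t_d)\ge\psi(t_0)$. Extend $w$ by the value 1 beyond $t_0$, which keeps it concave and nondecreasing. Jensen's inequality gives $k_S\le T_\psi\,w(\bar t+1\,{\rm Gyr})$. Since $w(6.6\,{\rm Gyr})<0.817$, we have $k_S<44.6$ Gyr.
2. **$t_d>1$ Gyr, with $t_0-t_d$ after the maximum.** A lookback time of 1 Gyr corresponds to $z=0.073$, so $\psi(t_0-t_d)>1.20\,\psi(t_0)$. Using $w\le1$ gives $k_S\le T_\psi/1.20<45.5$ Gyr.
3. **$t_0-t_d$ before the maximum.** Now $\psi(t_f)\le\psi(t_0-t_d)$ throughout the integral, so $k_S\le t_0$.

This proves Eq. (6) under S.

### D. Primordial binaries

Condition P implies $Q(t)\le Q_0(t/t_0)^{-34/37}$. Together with $w\le(t/t_0)^{2/9}$, this gives

$$
W\le\frac{t_0\,Q_0}{3/37+2/9}=(45.5\ {\rm Gyr})\,Q_0. \tag{18}
$$

This completes the derivation of Eq. (6).

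## III. DATA

### A. Merger rates

Table III gives the GWTC-6.0 rates at $z=0$ [14] for binary black holes (BBHs), neutron star–black hole binaries (NSBHs) and binary neutron stars (BNSs). They cover component masses from 1 to $200\,M_\odot$, and the numerical limit refers to that range. The catalog fits assume a power law in $1+z$ over the observed volume. I take only their present-day values and do not extend them to high redshift.

**TABLE III.** Local merger rates in ${\rm Gpc^{-3}\,yr^{-1}}$ for the two population models of Ref. [14], with 90% credible intervals.

| Model | BBH | NSBH | BNS |
|---|---|---|---|
| Default CBC-6 | $25.8^{+6.3}_{-5.1}$ | $13.6^{+13.4}_{-8.0}$ | $15.4^{+30.1}_{-11.5}$ |
| PixelPop | $20.5^{+5.3}_{-4.1}$ | $13.8^{+18.0}_{-8.8}$ | $33.1^{+74.6}_{-27.1}$ |

### B. Mass distributions

Masses are in solar units, and $\mathcal M^{5/3}=m_1m_2/(m_1+m_2)^{1/3}$. For systems containing neutron stars I adopt the distributions of Ref. [1]. NSBHs have masses $10+1.4$, so $\mu_{\rm NSBH}=6.22$. BNS components are uniform on $[1,2.5]$. The bound $\mathcal M^{5/3}\le2^{-1/3}(m_1m_2)^{5/6}$ and Jensen's inequality then give $\mu_{\rm BNS}\le2^{-1/3}\,1.75^{5/3}<2.02$.

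For BBHs I use the Power Law + Peak fit to GWTC-3 [15], at rounded central values. The primary mass follows $m_1^{-3.4}$ on $[5.1,87]$, mixed with a Gaussian of weight 0.04, mean 34 and width 3.6. The mass ratio follows $q^{1.1}$. I replace the low-mass taper, of width 4.8, by a step at its midpoint 7.5. The power law and the peak then have weights 0.905 and 0.095, and their means of $m_1^{5/3}$ are 78.7 and 359.

Write $\mathcal M^{5/3}=m_1^{5/3}h(q)$ with $h(q)=q(1+q)^{-1/3}$. Since $h$ is concave, its mean at fixed $m_1$ is at most $h(\bar q)$, where

$$
\bar q=\frac{2.1}{3.1}\,\frac{1-q_0^{3.1}}{1-q_0^{2.1}},\qquad q_0=\frac{7.5}{m_1}. \tag{19}
$$

After weighting by $m_1^{5/3}$, the power law is uniform in $m_1^{-11/15}$. At five equally spaced values of that variable, $h(\bar q)=0.794,\ 0.707,\ 0.639,\ 0.593,\ 0.573$, with Simpson mean 0.654. In the peak, $h(\bar q)\simeq0.59$. I therefore adopt

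$$
\mu_{\rm BBH}=0.905\times78.7\times0.654+0.095\times359\times0.59\simeq67. \tag{20}
$$

GWTC-5.0 provides a rough check [16]. Its default model puts 72% of BBHs in the peak region $8<m_1<15$, and its continuum has slopes 1.5 and 5.4 on either side of a break at 37.5. Place the 72% at $m_1=10$, where $h\simeq0.71$. Place all the others on the continuum above 15, where $\langle m_1^{5/3}\rangle=281$ and $h\simeq0.60$. The result is $\mu_{\rm BBH}\simeq71$, even though systems with $m_1<8$ have been counted as heavy.

## IV. RESULTS

### A. Upper limits on the GWB

For components of type D, I allow minimum delays of 50 Myr for BBHs and 20 Myr for BNSs and NSBHs. These are no longer than the values in Ref. [1]. Equations (2), (6) and (15) give

$$
\Omega_{\rm ref}\le\left(4.35\,R_{\rm BBH}+0.466\,R_{\rm NSBH}+0.152\,R_{\rm BNS}\right)\times10^{-11}, \tag{21}
$$

with rates in ${\rm Gpc^{-3}\,yr^{-1}}$. Setting all three rates to their 95th percentiles and taking the less favorable catalog model,

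$$
\boxed{\ \Omega_{\rm ref}\le1.6\times10^{-9}.\ } \tag{22}
$$

This is a factor of 2.1 below the O3 limit and 20% below the current one (Table IV).

**TABLE IV.** Upper limits on $\Omega_{\rm ref}$ for spectral index 2/3. The first three are 95% credible limits for any source. The last two apply to the CBC populations of Section II A, with rates at their 95th percentiles (medians in parentheses).

| Analysis | Prior on $\Omega_{\rm ref}$ | Limit $/10^{-9}$ |
|---|---|---|
| Through O3 [1] | uniform | 12 |
| Through O3 [1] | log-uniform | 3.4 |
| Through April 2025 [3] | log-uniform | 2.0 |
| This work, Default CBC-6 | none | 1.59 (1.21) |
| This work, PixelPop | none | 1.43 (1.01) |

The log-uniform limits are helped by prior weight at very small amplitudes, which accounts for the factor of 3.5 between the first two rows. Equation (22) does not use that weight. Truncating the prior of Ref. [1], which starts at $10^{-13}$, at Eq. (22) would give a 95th percentile of $1.6\times10^{-9}\,(1.6\times10^4)^{-0.05}=1.0\times10^{-9}$. I quote the larger number because it does not depend on this convention.

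### B. Uncertainty in the inputs

Equation (22) is not a percentile of a full population posterior. At fixed masses, its credibility is at least 85% for any joint distribution of the rates, by the union bound. It is at least 95% in a Gaussian approximation with arbitrary correlations, since the standard deviation of a sum cannot exceed the sum of the standard deviations. Three inputs deserve separate comment.

*Masses.* I have not marginalized over the mass distributions. With all rates at their upper ends, the limit stays below $2.0\times10^{-9}$ for $\mu_{\rm BBH}\le86$.

*Minimum delay.* Taking $t_{\min}=10$ Myr for every class raises the limit to $1.98\times10^{-9}$.

*Reference epoch.* The BBH rate is best measured at $z=0.2$, or $t_*=11.30$ Gyr, where its upper end is $45.5\ {\rm Gpc^{-3}\,yr^{-1}}$ [14]. The argument of Section II can be applied to the mergers before $t_*$, with $Q(t_*)$ in place of $Q_0$. The constants for D and P are then at most $t_*/t_0$ times their previous values, hence at most 38.4 Gyr. The constant for S is at most $T_\psi/1.62<34$ Gyr, because $\psi(t_*)>1.62\,\psi(t_0)$. If $Q\le Q(t_*)$ during the remaining 2.5 Gyr, then $W\le(41\ {\rm Gyr})\,Q(t_*)$, and the total limit is $1.92\times10^{-9}$.

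The improvement over Ref. [3] survives each of these changes separately, but not all of them together.

## V. IMPLICATIONS FOR COMPACT BINARIES

### A. Fiducial model

The fiducial model of Ref. [1] predicts $7.2^{+3.3}_{-2.3}\times10^{-10}$ from BBHs and BNSs, and at most $1.9\times10^{-9}$ when NSBHs are included. Forecasts of this kind can lie below Eq. (22), and I do not claim to improve them within their own families of histories.

Reference [1] names three uncertainties left out of its forecast: the initial mass function, the redshift of peak star formation, and the evolution of metallicity. Its $t_d^{-1}$ delays satisfy condition D once their 13.5 Gyr cutoff is extended to $t_0$, which affects only binaries formed in the first 0.3 Gyr. For that delay law, Eq. (6) bounds the combined effect of all three uncertainties, however large they are.

GWTC-6.0 finds a rate evolution consistent with that of star formation [14]. A population that follows Eq. (5) without delay has $W/Q_0=k_S(0)=41.3$ Gyr, as follows from Table II. While that population remains allowed, information about the redshift evolution can lower the constant in Eq. (6) by at most about 12%.

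### B. Populations outside the limit

Some condition on the population is unavoidable. Binaries that form early and all merge promptly contribute to $W$ but not to $Q_0$.

Partial violations of the conditions can be bounded. If the yield per unit star formation was at most $\eta$ times higher at any earlier time than at any later time, Section II C gives $W\le\eta\,(45.5\ {\rm Gyr})\,Q_0$.

Suppose instead that only $t_d^{\,s}\,b$ is nondecreasing, with $s>1$. The integrand of Eq. (8) acquires the factor $[(t_0-t_f)/t_d]^{s-1}$, which decreases with $t_d$ while $w$ increases. Chebyshev's integral inequality for the measure $dt_d/t_d$ then gives

$$
W\le\frac{e^{\xi}-1}{\xi}\,K(t_{\min})\,Q_0,\qquad \xi=(s-1)\ln\frac{t_0}{t_{\min}}. \tag{23}
$$

For $t_{\min}=50$ Myr, the prefactor is 1.34 at $s=1.1$ and 5.6 at $s=1.5$.

A stellar channel can therefore violate Eq. (6) only if its yield was higher in the past *and* its delays are shorter or more steeply distributed than D permits. Formation at low metallicity with a steep delay distribution is such a channel, and it is astrophysically plausible [8]. In that case the bounds above can be weaker than the cross-correlation limit.

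## VI. CONCLUSIONS

I have shown that the inspiral GWB is at most $6.5\times10^{-13}$ times the present chirp-mass-weighted merger rate, in the units of Eq. (6). This holds for any formation history with long-tailed delays, any delay distribution with formation that follows the stars, standard primordial binaries, and all mixtures of these. The coefficient is optimal to within 1%. With current rates and the adopted masses, the limit is $\Omega_{\rm GW}(25\,{\rm Hz})\le1.6\times10^{-9}$, compared with the best direct limit of $2.0\times10^{-9}$.

The improvement is restricted to these populations. I have not lowered the source-independent limit, nor the limits on flat, index-3 or non-tensor backgrounds. Evaluating $Q_0$ on the catalog's posterior samples would turn Eq. (6) into a credible limit that includes the mass uncertainty. A measured $f^{2/3}$ amplitude above that limit would indicate a component that the local catalog does not represent, such as binaries that formed early and merged quickly.
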